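\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{emp}[theorem]{}

\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kb}{\overline K}

\begin{document}

\title{Rational Points on Spaces of Pointed Hyperelliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

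\begin{abstract}
Let $K$ be an infinite field of characteristic different from $2$, and let
$H_{g,n}$ be the moduli space of hyperelliptic curves of genus $g\ge2$ with
$n$ marked points. We prove that the $K$-rational points of $H_{g,n}$ are
Zariski dense for all $n\le4g+6$. In characteristic $0$, these are all the
cases in which $H_{g,n}$ is not of general type. Over a number field, the
rational points are not thin when $n\le4g+5$. A related construction gives,
for every $g\ge4$, infinitely many curves of genus $g$ over $\Q$ whose
Jacobian has rank at least $4g+32$.

\medskip\noindent
{\tiny KEYWORDS} Hyperelliptic curve, moduli space, Hilbert property,
Mordell--Weil rank.

\noindent
{\tiny MATHEMATICS SUBJECT CLASSIFICATION: 11G30, 11G10, 14G05, 14H10}
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $g\ge2$. Denote by $H_{g,n}$ the moduli space of
tuples $(X,P_1,\dots,P_n)$, where $X$ is a hyperelliptic curve of genus $g$
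and the $P_i$ are distinct points of $X$. It has dimension $2g-1+n$. For which
$n$ are the tuples defined over $K$ Zariski dense in $H_{g,n}$? That is, how
many rational points can a hyperelliptic curve carry before the curve and its
points must satisfy an algebraic relation?

Over $\C$, the space $H_{g,n}$ is rational for $n\le3g+6$ \cite{CL} and
uniruled for $n\le4g+5$ \cite{Ben,AB}. It has Kodaira dimension $4g+3$ for
$n=4g+6$, and is of general type for $n\ge4g+7$ \cite{Sch,BM}. Over a number
field, then, rational points are dense after a finite extension when
$n\le3g+6$, and the Bombieri--Lang Conjecture predicts that they are never
dense when $n\ge4g+7$. To our knowledge the remaining $g$ values of $n$ were
open, even if a finite extension is allowed. We settle all of them.

\medskip\noindent
{\bf Theorem (see \ref{cor.moduli} and \ref{thm.thin}).}
{\it Let $K$ be an infinite field with ${\rm char}(K)\ne2$, and let $g\ge2$.
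If $n\le4g+6$, then the tuples $(X,P_1,\dots,P_n)$ defined over $K$ are
Zariski dense in $H_{g,n}$. If $K$ is a number field and $n\le4g+5$, then they
do not form a thin set.}
\medskip

In particular, $M_{2,13}$ and $M_{2,14}$ have dense sets of $\Q$-points. The
abscissas of the $P_i$ can be prescribed arbitrarily (\ref{thm.interp}). The
theorem is unconditional, but the optimality of $4g+6$ over number fields
depends on the Bombieri--Lang Conjecture.

The number $4g+6$ already appears in a construction of Mestre \cite{Mes}. He
writes a monic polynomial $m$ of degree $4g+6$ as $h^2-\ell$ with
$\deg\ell\le2g+2$, so that each root of $m$ gives a point on $y^2=\ell(x)$.
The resulting tuples lie in a subvariety of dimension at most $4g+4$ of
$H_{g,4g+6}$, a space of dimension $6g+5$. We obtain infinitely many such
subvarieties, with dense union, from the group law on the Jacobian of the
auxiliary curve $w^2=m(x)$.

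Our second result concerns a problem of N\'eron. Let $R(g)$ be the supremum of
the integers $R$ such that infinitely many curves of genus $g$ over $\Q$ have
a Jacobian of rank at least $R$. Define $N(g)$ in the same way using the
number of rational points.

\medskip\noindent
{\bf Theorem (see \ref{thm.rank} and \ref{ex.elliptic}).}
{\it Let $E/\Q$ be an elliptic curve of positive rank. Then
$R(g)\ge4g+\rk E(\Q)$ for all $g\ge4$. In particular, $R(g)\ge4g+32$ for all
$g\ge4$. If $g\equiv1\pmod{16}$ and $g\ge49$, then $R(g)\ge4g+61$ and
$N(g)\ge8g+120$.}
\medskip

N\'eron's bound was $3g+6$. The best earlier bounds that we know for all $g$
are $R(g)\ge4g+7$ and $N(g)\ge8g+16$, due to Shioda \cite{Shi}. Suresh
\cite{Sur} improves them in several congruence classes, reaching $4g+15$ and
$8g+32$ when $g\equiv2\pmod3$ and $g\ge8$. His article also surveys the
records in small genus. Hyperelliptic examples exceeding the bounds of these
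authors are given in \ref{ex.lattes} and \ref{ex.line}. Note that our gain is
in the constant terms only. We leave the following open.

\begin{question}
Is $H_{g,n}$ unirational for $3g+7\le n\le4g+5$? Is $H_{g,4g+6}(\Q)$ thin? Is
$R(g)-4g$ unbounded?
\end{question}

\begin{convention}
Curves are smooth, projective and geometrically connected, and an affine
equation stands for the associated curve. The involution of a double cover is
denoted by $\iota$. The word \emph{dense} refers to the Zariski topology, and
\emph{infinitely many curves} means infinitely many isomorphism classes over
$\Kb$. We identify $\A^{d+1}$ with the space of polynomials of degree at most
$d$, and $\PP^d$ with its projectivization.
\end{convention}

\section{Prescribing the abscissas}

In this section $K$ is an infinite field with ${\rm char}(K)\ne2$. Lagrange
interpolation gives a dense set of polynomials of degree $d$ with square
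values at $d+1$ given points. When $d$ is even, one can take twice as many
points.

\begin{theorem}\label{thm.interp}
Let $d\ge2$ be even, and let $a_1,\dots,a_n\in K$ be distinct, with
$n\le2d+2$. Then the set
$$S:=\{\ell\in K[x] : \deg\ell\le d,\ \ell(a_i)\text{ is a square in }K
\text{ for all }i\}$$
is dense in $\A^{d+1}$.
\end{theorem}

We prove this in \ref{proof.interp}, after stating its consequence for
$H_{g,n}$. Put $d=2g+2$, and let $U_n$ be the variety of tuples
$(\ell,a_1,y_1,\dots,a_n,y_n)$ with $\ell$ separable of degree $d$, the $a_i$
distinct, and $y_i^2=\ell(a_i)\ne0$. The curve $y^2=\ell(x)$ with its points
$(a_i,y_i)$ defines a dominant morphism $U_n\to H_{g,n}$.

\begin{corollary}\label{cor.moduli}
If $n\le4g+6$, then $U_n(K)$ is dense in $U_n$. Hence its image is dense in
$H_{g,n}$.
\end{corollary}

\begin{proof}
The variety $U_n$ is finite over an open subset of $\A^{d+1}\times\A^n$. It is
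geometrically irreducible, since the functions $\ell(a_i)$ are pairwise
non-proportional irreducible polynomials on this affine space. By
\ref{thm.interp}, the image of $U_n(K)$ is dense in $\A^{d+1}\times\{a\}$ for
every $a\in K^n$ with distinct coordinates. So this image is dense in
$\A^{d+1}\times\A^n$, and the closure of $U_n(K)$ has the dimension of $U_n$.
\end{proof}

\begin{emp}\label{notation}
Let $d\ge2$ be even and let $m(x):=\prod_{i=1}^{2d+2}(x-a_i)$, with the
$a_i\in K$ distinct. The curve $C:w^2=m(x)$ has genus $d$. Let $J$ be its
Jacobian. For $c\in K^*$, let $C^c$ be the twist $w^2=c\,m(x)$. Over $\Kb$ we
identify $C^c$ with $C$ by an isomorphism preserving $x$. Let $H$ be the
divisor of poles of $x$, of degree $2$.

An effective divisor $E$ of degree $d$ on $C^c$ determines, up to a scalar, a
polynomial $\ell_E$ of degree at most $d$ whose zeros are the finite part of
$x_*E$. Let $J^\circ\subset J$ be the dense open set of those $\xi$ for which
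the class $\frac d2H+\xi$ contains a unique effective divisor $E$, and put
$$\pi:J^\circ\longrightarrow\PP^d,\qquad \xi\longmapsto\ell_E.$$
By Jacobi inversion, $J^\circ$ is isomorphic to an open subset of
${\rm Sym}^dC$, so $\pi$ is a dominant morphism. Finally, let
$\psi:C\to J$ be given by $\psi(P):=[P-\iota P]=[2P-H]$. If $W$ is a
Weierstrass point, then $\psi(P)=2[P-W]$. Thus $\psi(C)$ contains $0$ and
generates $J$.
\end{emp}

The first of the next two lemmas is a form of the $x-T$ map of $2$-descent
(see \cite{PS}). The second is used by Gvirtz-Chen and Huang to find rational
curves on Kummer varieties (\cite{GH}, Corollary 3.4). We include the short
proofs.

\begin{lemma}\label{lem.square}
Let $F/K$ be a field extension. Let $D$ and $E$ be $F$-rational divisors on
$C^c$, with $D$ disjoint from the Weierstrass points and $E$ effective of
degree $d$. Assume that $E\sim2D+kH$ for some $k\in\Z$. Then there exists
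$\lambda\in F^*$ such that $\lambda\ell_E(a_i)$ is a square in $F$ for all $i$.
\end{lemma}

\begin{proof}
Choose $f\in F(C^c)$ with divisor $E-2D-kH$. Comparing divisors on the affine
line, we find that $f\cdot\iota^*f=\lambda\ell_E/q^2$, where $\lambda\in F^*$
and $q\in F(x)$ has no zero or pole at any $a_i$. The function $f$ is regular
at the rational point $W_i=(a_i,0)$, which is fixed by $\iota$. Hence
$\lambda\ell_E(a_i)=(q(a_i)f(W_i))^2$.
\end{proof}

\begin{lemma}\label{lem.dense}
The union of the curves $k\psi(C)$, for $k\ne0$ in $\Z$, is dense in $J$.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\Kb(C)$ and let $\eta\in C(\Omega)$
be the generic point. The closure of $\Z\psi(\eta)$ in $J_\Omega$ is an
algebraic subgroup. Its identity component $A$ is defined over $\Kb$ by Chow's
theorem (see \cite{Con}). For some $k>0$ we have $k\psi(\eta)\in A$, so that
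$k\psi(C)\subset A$ and $A=J$. A closed subset of $J_{\Kb}$ containing all the
curves $k\psi(C)$ contains $\Z\psi(\eta)$, and is therefore equal to $J$.
\end{proof}

\begin{emp}\label{proof.interp}
{\it Proof of Theorem \ref{thm.interp}.}
By adding abscissas, we may assume that $n=2d+2$. The set $S$ is stable under
multiplication by the infinite group $K^{*2}$. So it suffices to show that the
image $S'$ of $S\setminus\{0\}$ in $\PP^d$ is dense.

Let $\Sigma\subset C(\Kb)$ be the set of points $P$ such that $t:=x(P)$ lies
in $K$ and $m(t)\ne0$. Each such $P$ is a $K$-rational point on the twist
$C^{m(t)}$. Suppose that $k\psi(P)\in J^\circ$. The divisor
$2kP+(\frac d2-k)H$ on $C^{m(t)}$ is $K$-rational, and hence so is the unique
effective divisor linearly equivalent to it. Lemma \ref{lem.square} shows that
$\pi(k\psi(P))\in S'$.

Since $\Sigma$ is infinite, it is dense in $C$. By \ref{lem.dense}, the points
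$k\psi(P)$ with $P\in\Sigma$ and $k\in\Z$ are dense in $J$. As $\pi$ is
dominant, $S'$ is dense. \qed
\end{emp}

\section{Thin sets}

From now on, $K\subset\C$ is a number field. Let $V/K$ be a geometrically
integral variety. A subset of $V(K)$ is \emph{thin} if, outside a proper
closed subset, it is covered by the images of the $K$-points of finitely many
geometrically integral varieties, each mapping to $V$ dominantly with finite
degree at least $2$. We say that $V$ has the \emph{Hilbert property} if $V(K)$
is not thin. This is a birational notion.

\begin{theorem}\label{thm.thin}
If $n\le4g+5$, then $U_n$ has the Hilbert property, and the image of $U_n(K)$
in $H_{g,n}$ is not thin.
\end{theorem}

The proof is given in \ref{proof.thin}. It relies on a theorem of Corvaja,
Demeio, Javanpeykar, Lombardo and Zannier (\cite{CDJLZ}, Theorem 1.3), which
we will also use in Section \ref{sec.spec}.

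\begin{emp}\label{WHP}
{\it Let $T/K$ be an abelian variety with $T(K)$ dense. Let $Z_j\to T$ be
finitely many finite surjective morphisms, none of them \'etale, with each
$Z_j$ normal and integral. Then the points of $T(K)$ that lift to no $Z_j(K)$
are dense in $T$.}
\end{emp}

For an abelian variety $T$, let $\Kb(T)^{\rm ur}$ denote the union of the
function fields of the connected finite \'etale covers of $T_{\Kb}$. It is an
abelian extension of $\Kb(T)$. The next two lemmas use the notation of
\ref{notation}.

\begin{lemma}\label{lem.twist}
There exists $c\in K^*$ such that $C^c(K)\ne\emptyset$ and $\Jac(C^c)(K)$ is
dense.
\end{lemma}

\begin{proof}
We use the height argument of Manin and Demjanenko (\cite{Ser}, 5.2). Let
$\hat h$ be the canonical height for a symmetric ample divisor $\Theta$ on
$J$, and let $h$ be a height of degree one on $C$. As $h(P)\to\infty$, the
quadratic form $\alpha\mapsto\hat h(\alpha\psi(P))/h(P)$ on $\End(J_{\Kb})$
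tends to $\alpha\mapsto\deg(\alpha\psi)^*\Theta$. This integral form is
positive definite, because $\psi(C)$ contains $0$ and generates $J$. So when
$h(P)$ is large, no non-zero endomorphism kills $\psi(P)$, and $\Z\psi(P)$ is
dense in $J$. Choose such a $P$ with $t:=x(P)\in K$, and take $c=m(t)$.
\end{proof}

\begin{lemma}\label{lem.ramif}
View $\Kb(J)^{\rm ur}$ as an extension of $F_0:=\Kb(\PP^d)$ through $\pi$. Let
$M/F_0$ be a finite subextension which is unramified along the hyperplane
$\ell(b)=0$, for some root $b$ of $m$. Then $[M:F_0]\le2^{2d}$.
\end{lemma}

\begin{proof}
Let $\widetilde C\to C_{\Kb}$ be the maximal abelian pro-\'etale cover, with
group $\Pi\cong\widehat\Z^{2d}$. It is Galois over $\PP^1$, with a group
$\Gamma$ containing $\Pi$ with index $2$. The elements of
$\Gamma\setminus\Pi$ act on $\Pi$ by inversion. Let $I\subset\Gamma$ be the
normal subgroup generated by the inertia groups above $b$. It contains an
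element outside $\Pi$, and hence also $2\Pi$. So $\Pi$ surjects onto
$\Gamma/I$, which is abelian of order at most $2^{2d}$.

The function field $\Omega$ of $\widetilde C^{\,d}$ is Galois over $F_0$, with
group $\Gamma^d\rtimes S_d$. The subfield $\Kb(J)=\Kb({\rm Sym}^dC)$
corresponds to $\Pi^d\rtimes S_d$. The subfield $\Kb(J)^{\rm ur}$ corresponds
to $\Pi_0\rtimes S_d$, where $\Pi_0$ is the kernel of the sum map
$\Pi^d\to\Pi$. Thus $\Gal(\Omega/M)$ contains $\Pi_0\rtimes S_d$. By
hypothesis it contains all inertia groups above $\ell(b)=0$, and these
generate $I^d$. Therefore it contains the kernel of
$$\Gamma^d\rtimes S_d\longrightarrow\Gamma/I,\qquad
(\gamma_1,\dots,\gamma_d;\sigma)\longmapsto\gamma_1\cdots\gamma_d.\qedhere$$
\end{proof}

\begin{emp}\label{proof.thin}
{\it Proof of Theorem \ref{thm.thin}.}
The maps $U_{4g+5}\to U_n\to H_{g,n}$ are dominant with geometrically
irreducible generic fibers. (For the second map, the fibers are open subsets
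of ${\rm GL}_2$-orbits.) Preimages of thin sets under these maps are thin, so
it suffices to treat $U_n$ with $n=4g+5=2d+1$.

A variety with a dominant map to $\A^n$ has the Hilbert property as soon as
its fibers over a non-thin set of $K$-points do (\cite{BFP}, Theorem 1.1). So
fix distinct $a_1,\dots,a_n\in K$. The fiber of $U_n$ over this point is
birational to $V\times\A^1$, where
$$K(V)=K(\PP^d)\Bigl(\sqrt{\ell(a_i)/\ell(a_1)}:2\le i\le2d+1\Bigr).$$
We have $[\Kb(V):F_0]=2^{2d}$. Suppose that $V(K)$ is thin, and let
$Y_j\to V$ be maps as in the definition. Choose $b\in K$, different from the
$a_i$, such that all the extensions $\Kb(Y_j)/F_0$ are unramified along
$\ell(b)=0$. Set $a_{2d+2}:=b$, choose $c$ as in \ref{lem.twist}, and put
$T:=\Jac(C^c)$.

Since $C^c$ has a rational point, the generic point of $T$ is represented by
a $K(T)$-rational divisor $D$, which we may take disjoint from the Weierstrass
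points. Apply \ref{lem.square} to the effective divisor $E\sim2D+\frac d2H$.
It shows that $\pi\circ[2]$ lifts to a dominant rational map
$T\dashrightarrow V$ over $K$.

Pull back the $Y_j$ to $T$, and normalize $T$ in the function fields of the
dominating components. Outside a proper closed subset, every point of $T(K)$
lifts to one of these covers. By \ref{WHP}, one of them is \'etale. As $[2]$
is also \'etale, some $\Kb(Y_j)$ embeds over $F_0$ in the extension
$\Kb(J)^{\rm ur}$ of \ref{lem.ramif}. But $[\Kb(Y_j):F_0]\ge2^{2d+1}$, which
contradicts that lemma. \qed
\end{emp}

\section{Independent points}

Shioda \cite{Shi} and Suresh \cite{Sur} obtain their curves by substituting a
polynomial for $x$ in Mestre's equation $y^2=\ell(x)$. We follow this method,
with two changes. We allow the substitution of a function on an elliptic
curve, and we modify $\ell$ so that the given points no longer satisfy a
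relation in the Jacobian.

\begin{emp}\label{setup}
Let $B_0$ be either $\PP^1_K$ or an elliptic curve over $K$ of positive rank.
Let $G$ be a finite group of $K$-automorphisms of the curve $B_0$, with
quotient map $z:B_0\to\PP^1$. Let $G_1\subset G$ be a subgroup of index $r$.
Put $B:=B_0/G_1$, a curve of genus $g_B\le1$, and let $\varphi:B\to\PP^1$ be
the induced map, of degree $r$. Fix $d\ge3$, now of either parity, such that
$$d\,\varphi^*(\infty)=2\Delta$$
for some divisor $\Delta$ on $B$. For a general polynomial $\ell$ of degree
$d$, the equation $y^2=\ell(\varphi)$ defines a double cover $Y_\ell\to B$
with $rd$ branch points. Its genus is
$$g=2g_B-1+rd/2.$$
Let $A_\ell$ be the image of $1-\iota$ in $\Jac(Y_\ell)$. Then $\Jac(Y_\ell)$
is isogenous to $A_\ell\times\Jac(B)$. The regular differentials on $Y_\ell$
on which $\iota$ acts by $-1$ are the $\theta/y$ with
$\theta\in H^0(B,\Omega^1_B(\Delta))$.
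\end{emp}

\begin{theorem}\label{thm.rank}
Keep the notation of {\rm\ref{setup}}, and put $N:=2d+2$. There is a dense set
of $\ell\in\A^{d+1}(K)$ such that $Y_\ell$ has genus $g$ and
\begin{enumerate}
\item[\rm(a)] $Y_\ell(K)$ has at least $2rN$ points, and at least $2N+2$
points if $r=1$;
\item[\rm(b)] $\rk\Jac(Y_\ell)(K)\ge rN+\rk\Jac(B)(K)$.
\end{enumerate}
If $g\ge2$, and if $d\ge4$ or $g_B=1$, then this gives infinitely many curves.
\end{theorem}

The proof occupies \ref{family}--\ref{proof.rank}. We first construct $\ell$.
Mestre's polynomial $h$ is the polynomial part of $\sqrt m$. We use instead
the next convergent in the continued fraction of $\sqrt m$.

\begin{lemma}\label{lem.pade}
Let $a_1,\dots,a_N$ be algebraically independent over $K$. Let
$m(z):=\prod_i(z-a_i)$, and let $F_1$ be the field generated over $K$ by the
coefficients of $m$. There exist $c\in F_1$ and $h,\ell\in F_1[z]$, with $h$
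monic of degree $d+2$ and $\deg\ell\le d$, such that
$$(z-c)^2\,m=h^2-\ell.$$
Moreover, $a_1$, $a_2$, $c$ and the $d+1$ coefficients of $\ell$ are
algebraically independent over $K$.
\end{lemma}

\begin{proof}
Expand $\sqrt m=h_0+s_1z^{-1}+s_2z^{-2}+\cdots$, with $h_0$ a monic polynomial
of degree $d+1$. The $s_i$ are polynomials in the coefficients of $m$. We have
$s_1\ne0$, since $s_1$ takes the value $1$ at $z^{2d+2}+2z^d$. Put
$c:=s_2/s_1$ and $h:=(z-c)h_0+s_1$. Then $(z-c)\sqrt m=h+O(z^{-2})$, so
$\ell:=h^2-(z-c)^2m$ has degree at most $d$.

Let $\mathcal P$ be the variety of all triples $(h,\ell,c)$ with $h$ monic of
degree $d+2$, $\deg\ell\le d$, and $(z-c)^2\mid h^2-\ell$. One can choose
freely $h$, $c$, and the quotient of $\ell$ by $(z-c)^2$, so
$\mathcal P\cong\A^N$. We have just constructed a rational section of the map
$(h,\ell,c)\mapsto m=(h^2-\ell)/(z-c)^2$. Its target also has dimension $N$,
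so this map is birational.

Let $\mathcal P'\to\mathcal P$ parametrize the pairs $(a_1,a_2)$ with
$(z-a_1)(z-a_2)\mid m$. It is finite and flat, with irreducible generic fiber.
So $\mathcal P'$ is irreducible, and its generic point is the tuple in the
statement. It remains to see that the projection of $\mathcal P'$ to
$(\ell,c,a_1,a_2)$ is dominant. Take such a tuple over $\Kb$, with $c,a_1,a_2$
distinct and $\ell(c)\ne0$. Then $\ell$ has a square root modulo
$(z-c)^2(z-a_1)(z-a_2)$, and this square root has a monic representative $h$
of degree $d+2\ge4$.
\end{proof}

\begin{emp}\label{family}
Let $T:=B_0^N$ and $F:=K(T)$, and let $e_1,\dots,e_N\in B_0(F)$ be the
projections. Apply \ref{lem.pade} with $a_i:=z(e_i)$, and put $Y:=Y_\ell$ and
$A:=A_\ell$. These are defined over $F_1$, and $F/F_1$ is Galois with group
$G^N\rtimes S_N$. The fiber $\varphi^{-1}(a_i)$ is the image in $B$ of the
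orbit $Ge_i$. It therefore consists of $r$ distinct $F$-rational points
$b_{i1},\dots,b_{ir}$. Since $h(a_i)^2=\ell(a_i)\ne0$, we obtain points
$$P_{ij}:=(b_{ij},h(a_i))\in Y(F),\qquad s_{ij}:=[P_{ij}-\iota P_{ij}]\in A(F),$$
and the $2rN$ points $P_{ij}$, $\iota P_{ij}$ are distinct.
\end{emp}

\begin{proposition}\label{prop.indep}
The $rN$ points $s_{ij}$ are linearly independent over $\Z$.
\end{proposition}

\begin{proof}
As in \cite{Shi}, we use the fact that the Galois group permutes the points,
and so preserves their relations. Let $k$ be the algebraic closure in
$\overline F$ of the field generated over $K$ by the coefficients of $\ell$.
By \ref{lem.pade}, the elements $a_1,a_2,c$ are algebraically independent over
$k$.

Consider first a relation $\sum_jn_js_{1j}=0$ involving only $i=1$. Let $Z/k$
be the curve with function field $k(e_1,h(a_1))$. The $P_{1j}$ are morphisms
$Z\to Y_k$, and the relation says that a certain morphism $Z\to\Jac(Y_k)$ is
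zero. Pull back $\theta/y$ along it, and divide by $2\,da_1/h(a_1)$. We get
$$\sum_jn_j\,\frac{\theta}{d\varphi}(b_{1j})=0
\qquad\text{for all }\theta\in H^0(B,\Omega^1_B(\Delta)).$$
The divisor $\Delta-\varphi^*(a_1)$ has degree $r(d/2-1)>0$, so that
$H^1(B_F,\Omega^1_B(\Delta-\varphi^*(a_1)))=0$. Hence evaluation at the
$b_{1j}$ maps $H^0(B,\Omega^1_B(\Delta))\otimes F$ onto $F^r$, and all $n_j$
vanish. By symmetry, there is no non-zero relation involving a single index
$i$.

Now let $\sum n_{ij}s_{ij}=0$ be any relation. The $i$-th factor of $G^N$
permutes $s_{i1},\dots,s_{ir}$ transitively and fixes the other points. The
difference between the relation and its image under an element of this factor
involves only the index $i$, and so is zero. Thus $n_{ij}=n_i$ does not depend
on $j$.

Let $X/k$ be the curve $y^2=\ell(z)$. It has positive genus since $d\ge3$, and
the map $\psi_X:X\to\Jac(X)$, $P\mapsto[P-\iota P]$, is not constant. Put
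$P_i:=(a_i,h(a_i))$ and $Q:=(c,h(c))$. Pushing the relation forward along
$Y\to X$ gives $r\sum_in_i\psi_X(P_i)=0$.

Suppose that two of the $n_i$ differ, say $n_1\ne n_2$. Exchanging the indices
$1$ and $2$ and subtracting, we find that $\psi_X(P_1)-\psi_X(P_2)$ is
torsion. This is impossible, since $(P_1,P_2)$ is a generic point of
$X\times X$ over $k$. So all $n_i$ are equal. The function $(y-h)/(y+h)$ on $X$
takes the value $-1$ at infinity, and the identity in \ref{lem.pade} shows that
its divisor is
$$\sum_i(P_i-\iota P_i)+2(Q-\iota Q).$$
It follows that $2rn_1\psi_X(Q)=0$. Since $Q$ is a generic point of $X$ over
$k$, we conclude that $n_1=0$.
\end{proof}

\begin{emp}\label{proof.rank}
{\it Proof of Theorem \ref{thm.rank}.}
The $s_{ij}$ remain independent at a dense set of points of $T(K)$. When
$B_0=\PP^1$, this follows from N\'eron's theorem that specialization is
injective outside a thin set (\cite{Ser}, 11.1). When $B_0$ is an elliptic
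curve, $T$ is an abelian variety with $T(K)$ dense, and we apply
\ref{lem.nonconstant} and \ref{lem.spec} below.

By \ref{lem.pade}, the rational map $\ell:T\dashrightarrow\A^{d+1}$ is
dominant. So we obtain a dense set of polynomials satisfying (b). After
removing a proper closed subset of $T$, the points $P_{ij}$ and $\iota P_{ij}$
stay distinct. When $r=1$ we also have $Q$ and $\iota Q$. This gives (a).

A curve of genus at least $2$ has finitely many involutions. So the branch
divisors of those $Y_\ell$ which are $\Kb$-isomorphic to a given curve lie in
finitely many orbits of $\Aut(B_{\Kb})$. This group has dimension $3$ if
$g_B=0$ and $1$ if $g_B=1$, while the branch divisors vary in a family of
dimension $d$. Under our hypothesis, a dense set of $\ell$ therefore gives
infinitely many curves. \qed
\end{emp}

\section{Examples}

We apply Theorem \ref{thm.rank} with $K=\Q$.

\begin{example}\label{ex.elliptic}
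{\bf (Double covers of an elliptic curve.)}
Let $E/\Q$ have positive rank, and let $T_0\subset E(\Q)$ be a subgroup of
finite order $t$. Let $G$ be generated by $-1$ and the translations by $T_0$,
and take $B=B_0=E$. For $\varphi$ we take the Weierstrass abscissa of
$E':=E/T_0$. Then $r=2t$. All poles of $\varphi$ are double, so every $d\ge3$
is allowed, and $g=td+1$. We obtain
$$R(g)\ge4g-4+4t+\rk E(\Q),\qquad N(g)\ge8g-8+8t.$$

For $t=1$, this gives $R(g)\ge4g+\rk E(\Q)$ for all $g\ge4$. Elkies, Klagsbrun
and Li have found an elliptic curve over $\Q$ of rank at least $32$ (see
\cite{CLR}), so $R(g)\ge4g+32$. There are elliptic curves over $\Q$ of positive
rank with torsion subgroup $\Z/2\Z\times\Z/8\Z$ \cite{AM}. So we may also take
$t=16$, which gives $R(g)\ge4g+61$ and $N(g)\ge8g+120$ for $g=16d+1\ge49$.
\end{example}

\begin{example}\label{ex.lattes}
{\bf (Quotients of isogenies.)}
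Keep $E$ and $G$ as above, with $T_0\cong\Z/2\Z\times\Z/8\Z$, and let
$G_1=\{\pm1\}$. Then $B\cong\PP^1$ and $r=16$. The isogeny $E\to E'$ is a
composition of $2$-isogenies over $\Q$, so $E'$ has a rational point of order
$2$. Choose the coordinate on $E'/\{\pm1\}$ so that this point lies above
$\infty$. Since $E[2]\subset T_0$, its preimages in $E$ are not fixed by $-1$.
Hence all poles of $\varphi$ are double. For each $g=8d-1\ge31$, we obtain
infinitely many \emph{hyperelliptic} curves of genus $g$ with at least $8g+72$
rational points and a Jacobian of rank at least $4g+36$.
\end{example}

\begin{example}\label{ex.line}
Take $B=B_0=\PP^1$ and $\varphi=x^2$, as in \cite{Shi}. Then $g=d-1$. For every
$g\ge3$, we obtain infinitely many hyperelliptic curves with a Jacobian of rank
at least $4g+8$.

Take instead $\varphi=x$ and $d=2g+2$. We find that the curves over $\Q$ with
at least $8g+14$ rational points and a Jacobian of rank at least $4g+6$ are
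dense in $H_{g,0}$.
\end{example}

\section{Specialization over an abelian variety}\label{sec.spec}

The rational points of an abelian variety of positive dimension form a thin
set, so N\'eron's theorem gives nothing over such a base. We prove here the
substitute used in \ref{proof.rank}. Let $T/K$ be a geometrically integral
variety. We say that an abelian variety $A/K(T)$ has \emph{no isotrivial
factor} if, over an algebraic closure of $\C(T)$, it has no non-zero
homomorphism to an abelian variety defined over $\C$.

\begin{lemma}\label{lem.nonconstant}
The abelian variety $A/F$ of {\rm\ref{family}} has no isotrivial factor.
\end{lemma}

\begin{lemma}\label{lem.spec}
Let $T/K$ be an abelian variety with $T(K)$ dense, and let $A/K(T)$ be an
abelian variety with no isotrivial factor. Let $\Lambda\subset A(K(T))$ be a
free subgroup of finite rank. Then the specialization $\Lambda\to A_t(K)$ is
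injective for a dense set of $t\in T(K)$.
\end{lemma}

\noindent
{\it Proof of Lemma \ref{lem.nonconstant}.}
Suppose otherwise. The coefficients of $\ell$ are algebraically independent.
So there are a complex abelian variety $A_0$ and non-zero homomorphisms
$A_\ell\to A_0$, varying holomorphically with $\ell$ in a small ball of
$\A^{d+1}(\C)$. Composing with $P\mapsto[P-\iota P]$ gives non-constant maps
$f:Y_\ell\to A_0$ with $f\circ\iota=-f$. Fix a general $\ell$ in the ball, and
an invariant differential $\omega$ on $A_0$ with $f^*\omega\ne0$. Write
$f^*\omega=\theta/y$ as in \ref{setup}.

Let one root $\alpha$ of $\ell$ vary, keeping fixed the other roots and the
leading coefficient. Away from $\varphi^{-1}(\alpha)$, the covers $Y_\ell\to B$
are locally independent of $\alpha$, so we may differentiate $f$ with the
point of $B$ held fixed. The function
$\gamma:=\omega(\partial f/\partial\alpha)$ on $Y_\ell$ is holomorphic outside
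the $r$ points above $\alpha$, and $\iota^*\gamma=-\gamma$. Near one of these
$r$ points, $u=\sqrt{\varphi-\alpha}$ is a local coordinate. If
$\Phi(u,\alpha)$ is the pull-back under $f$ of a local primitive of $\omega$,
then
$$\gamma=\frac{\partial\Phi}{\partial\alpha}
-\frac1{2u}\,\frac{\partial\Phi}{\partial u}.$$
So $\gamma$ has at most a simple pole there, and it has no pole only if
$f^*\omega$ vanishes at the point.

The function $\gamma$ vanishes at the other ramification points, since
$\iota^*\gamma=-\gamma$. Hence $\gamma/y$ is a function on $B$ which lies in
$H^0(B,\mathcal O_B(\varphi^*(\alpha)-\Delta))$. This sheaf has degree
$r-rd/2<0$, so $\gamma=0$. Therefore $\theta$ vanishes on
$\varphi^{-1}(\alpha)$. The same holds for every root of $\ell$, so $\theta$ has
at least $rd$ zeros. But $\Omega^1_B(\Delta)$ has degree at most $rd/2$. Thus
$\theta=0$, a contradiction. \qed

\medskip\noindent
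{\it Proof of Lemma \ref{lem.spec}.}
We adapt N\'eron's argument, with \ref{WHP} in place of Hilbert's
Irreducibility Theorem. Choose a dense open $T^\circ\subset T$ over which $A$
extends to an abelian scheme and the elements of $\Lambda$ extend to sections.
Put $\Omega:=\Kb(T)^{\rm ur}$.

{\it We claim that $A(\Omega)[p]=0$ for all large primes $p$.} The group
$\Gamma:=\pi_1(T^\circ(\C),t_0)$ acts on $L:=H_1(A_{t_0}(\C),\Z)$. The Zariski
closure of its image has a semisimple identity component (\cite{Del}, 4.2.9).
So $\Gamma$ acts through a finite group on the space of
$[\Gamma,\Gamma]$-invariants of $L\otimes\Q$. By the theorem of the fixed part
(\cite{Del}, 4.1), the invariants of a subgroup of finite index come from an
isotrivial abelian subvariety, and so they are zero. Thus finitely many
elements of $[\Gamma,\Gamma]$ have no common non-zero fixed vector in
$L\otimes\Q$. The same is then true in $L/pL$ for large $p$. Since
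$\Omega/\Kb(T)$ is abelian, $[\Gamma,\Gamma]$ fixes $A(\Omega)[p]$, and the
claim follows.

By the Lang--N\'eron theorem (see \cite{Con}), $A(\Kb(T))$ is finitely
generated. So we can fix a prime $p$ as in the claim such that
$\Lambda/p\Lambda$ injects into $A(\Kb(T))/pA(\Kb(T))$. If $s\in\Lambda$ and
$s=ps'$ with $s'\in A(\Omega)$, then $s'$ is unique by the claim. It is
therefore defined over $\Kb(T)$, and $s\in p\Lambda$.

Let $s$ run through a set of representatives of $\Lambda/p\Lambda$ containing
$0$. Consider the components of the finite \'etale $T^\circ$-schemes
$[p]^{-1}(s)$, other than the zero section. We have shown that none of their
function fields embeds in $\Omega$ over $K(T)$. So the normalizations of $T$ in
these fields are not \'etale. By \ref{WHP}, there is a dense set of
$t\in T^\circ(K)$ which lift to none of them.

For such $t$, we have $A_t(K)[p]=0$, and $\Lambda/p\Lambda$ injects into
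$A_t(K)/pA_t(K)$. The kernel $\Lambda'$ of $\Lambda\to A_t(K)$ then satisfies
$\Lambda'=p\Lambda'$, so $\Lambda'=0$. \qed

\end{document}
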